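# An optimal bound on coupled-channel line shapes and the nature of $X_0(4140)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, the origin of the $X_0(4140)$ dip in $B^+\to D_s^+D_s^-K^+$ is studied without choosing an interaction model. From unitarity and causality, an inequality is derived between the slopes of the invariant mass spectra, the yields of the open channels, and the time that the system spends in the interaction region. It holds for any number of channels and bare states, any coupling strengths, and complex production vertices. It is also shown to be the strongest possible condition on the quantities that enter it. The bound is applied to two line shapes built from the central values of the LHCb fits. If a $D_s\bar D_s$–$J/\psi\phi$ contact interaction produced these shapes, the $J/\psi\phi$ yield below 4.3 GeV would be at least about $6\times10^{-5}$ and $1.8\times10^{-4}$, whereas the whole $B^+\to J/\psi\phi K^+$ branching fraction is $5\times10^{-5}$. With the scalar $J/\psi\phi$ yield reported by LHCb, dwell times of at least about 2 and 7 fm/$c$ are required. No statistical significance is assigned to these estimates.

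## 1 Introduction

The amplitude analysis of $B^+\to D_s^+D_s^-K^+$ at LHCb contains two scalar structures [1]. The $X(3960)$ is an enhancement at the $D_s^+D_s^-$ threshold. The $X_0(4140)$ appears as a dip, and a Breit-Wigner description gives it a mass of $4133\pm6\pm6$ MeV, a width of $67\pm17\pm7$ MeV, and a fit fraction of $(16.7\pm4.7\pm3.9)\%$. The $J/\psi\phi$ channel opens at 4116 MeV, and a $K$-matrix fit with this channel in place of the new resonance is of similar quality. The collaboration left both explanations open.

The $X(3960)$ has been studied widely together with the $\chi_{c0}(3930)$. Bayar *et al.* [2] and Ji *et al.* [3] described both with one $D_s\bar D_s$ molecular pole, while Sobrinho *et al.* obtained two states [4]. For the $X_0(4140)$, the calculations disagree. Ding and He solved a quasipotential Bethe-Salpeter equation and found a bump rather than a dip for five strengths of the $D_s\bar D_s$–$J/\psi\phi$ coupling [5]. Yan later obtained a dip from contact interactions among $D_s\bar D_s$, $J/\psi\phi$ and $D_s^*\bar D_s^*$ [6]. Both outcomes are possible, since the shape of a threshold structure depends on the interaction and on the production vertex [7,8]. A scan within one model therefore cannot tell what channel coupling is able to do in general.

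Several general constraints are known. Wigner bounded the derivative of a phase shift by the range of the force, using the positivity of the probability inside the interaction region [9,10]. This probability defines the dwell time [11] and the spectral density used to measure the elementary part of a resonance [12,13]. Łukaszuk and Eidelman bounded the inelastic phase of a form factor by the inelastic yield [14]. In mathematics, Bernstein-type inequalities bound the slope of a rational function in terms of its poles [15].

In the current work, Wigner's positivity is applied to the scattering state and the produced state together, and all unmeasured phases are eliminated. The result, Eq. (14), gives the smallest dwell time compatible with the values, slopes and dispersion integral of the production spectra. We know of no earlier bound of this kind. It replaces the parameter scan of Ref. [5] by a statement for all couplings, and it brings in the measured $J/\psi\phi$ rate, which was not used to constrain the scalar amplitudes in Refs. [1,5,6].

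The inequality and its optimality are proved in Sec. 2. They are applied to the LHCb line shapes in Sec. 3, and Sec. 4 is a summary.

## 2 Formalism of production and rescattering

### 2.1 Mechanism of the decay

As in Refs. [1,5,6], the $B$ meson produces a meson pair at short distance, and the pair rescatters while the kaon is a spectator. Let $W$ be the invariant mass of the pair. A prime denotes $d/dW$.

Each S-wave channel $a$, with threshold $W_a$, has a loop function $C_a(W)$, which is analytic with positive imaginary part for ${\rm Im}\,W>0$. On the real axis, ${\rm Im}\,C_a=\rho_a>0$ for an open channel. For a closed channel, $C_a$ is real and $C_a'\ge0$. The simplest choice is $C_a=ik_a$, with $k_a$ the relative momentum.

With $C={\rm diag}(C_a)$, the production and rescattering amplitudes have the $P$-vector form [16]

$$f=(1-KC)^{-1}P,\qquad t=(1-KC)^{-1}K. \tag{1}$$

On the $n$ open channels we define

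$$F=\sqrt\rho\,f,\qquad S=1+2i\sqrt\rho\,t\sqrt\rho,\qquad I_a=|F_a|^2,\qquad I=\sum_aI_a. \tag{2}$$

The matrix $S$ is unitary because $K$ is real and symmetric. The $0^{++}$ spectra are normalized as $d\mathcal B_a/dW=(p/p_0)I_a$, where $p$ is the kaon momentum and $p_0$ is its value at 4150 MeV.

### 2.2 Kernel and dwell time

The kernel and the production vertex are taken as

$$K_{ab}=K^0_{ab}+\sum_r\frac{g_{ra}g_{rb}}{M_r-W},\qquad P_a=P^0_a+\sum_r\frac{\beta_rg_{ra}}{M_r-W}. \tag{3}$$

Here $K^0$ is a real symmetric constant matrix, $M_r$ and $g_{ra}$ are real, and $P^0_a$ and $\beta_r$ are complex with $\sum_r|\beta_r|^2<\infty$.

Equation (3) contains contact theories and models with any number of bare states. With infinitely many levels it is the Wigner-Eisenbud expansion [17]. It then covers any time-reversal-invariant Hamiltonian whose interaction and source are confined within given channel radii. The hard-sphere phases do not affect the $I_a$. Yukawa tails must be cut at some radius, and an energy-dependent kernel is covered only if it admits this representation.

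We work at a real $W$ that is not a threshold, a level $M_r$, or a zero of $\det(1-KC)$. Let $h=Cf$ and $\gamma_{ra}=g_{ra}/(M_r-W)$. The inner part of the produced state is a vector $\psi$ with one component for each level $r$ and each closed channel $c$,

$$\psi_r=\frac{\beta_r+\sum_ag_{ra}h_a}{M_r-W},\qquad \psi_c=\sqrt{C_c'}\,f_c. \tag{4}$$

The corresponding components of the scattering state in an open channel $a$ are

$$Y_{ar}=\sqrt{\rho_a}\,[(1-KC)^{-1}\gamma^T]_{ar},\qquad Y_{ac}=\sqrt{\rho_a}\,t_{ac}\sqrt{C_c'}. \tag{5}$$

The eigenvalues of $2YY^\dagger$ are the dwell times, and $w={\rm Tr}(YY^\dagger)/\pi$ is the spectral density of the inner states [11–13]. We denote the largest eigenvalue of $YY^\dagger$ by $\tau$, so that $w\ge\tau/\pi$.

For one channel with $C=ik$, one has $\tau=\delta'-(k'/2k)\sin2\delta$. At the peak of a Breit-Wigner resonance, $2\tau=4/\Gamma$. For contact interactions among open channels, $\tau=0$, however strong they are and whatever molecular poles they generate.

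### 2.3 Energy dependence of the amplitudes

Two identities are needed. Differentiating $f=P+KCf$ and using $P'+K'h=\gamma^T\psi$, where only the level components of $\psi$ enter, gives

$$f'=(1-KC)^{-1}\gamma^T\psi+tC'f. \tag{6}$$

For the open channels we introduce

$$\mu={\rm diag}\Big(\frac{C_a'}{2i\rho_a}\Big),\qquad \dot F=F'+i({\rm Im}\,\mu)F. \tag{7}$$

Since ${\rm Re}\,\mu=\rho'/2\rho$, we have $F'=({\rm Re}\,\mu)F+\sqrt\rho f'$. In $\sqrt\rho\,tC'f$, the open channels contribute $(S-1)\mu F$. The closed channels combine with the first term of Eq. (6) into $Y\psi$. This gives the first identity,

$$\dot F=S\mu F+Y\psi. \tag{8}$$

The second identity fixes the norm of $\psi$. Define

$$\Pi=Q+P(\bar W)^\dagger h,\qquad Q=\sum_r\frac{|\beta_r|^2}{M_r-W}. \tag{9}$$

For real $W$, the relations $P^\dagger=f^\dagger-h^\dagger K$ and $Kh'=f'-P'-K'h$ give

$$\Pi'=\big[Q'+P'^\dagger h+h^\dagger P'+h^\dagger K'h\big]+f^\dagger C'f+2if^\dagger\rho f'.$$

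The bracket equals $\sum_r|\psi_r|^2$, and the closed channels in $f^\dagger C'f$ complete it to $\|\psi\|^2$. The remaining terms are $2iF^\dagger\mu F+2iF^\dagger[F'-({\rm Re}\,\mu)F]$. Hence

$$\Pi'=\|\psi\|^2+2iF^\dagger\dot F. \tag{10}$$

The left side is determined by the spectrum. For complex $W$ one has

$$\Pi+h^\dagger f=Q+P(\bar W)^\dagger h+h^\dagger P+h^\dagger Kh,$$

and the imaginary part of this equation is

$${\rm Im}\,\Pi={\rm Im}\,W\sum_r|\psi_r|^2+f^\dagger({\rm Im}\,C)f\ \ge0.$$

Thus $\Pi$ is a Herglotz function with boundary value ${\rm Im}\,\Pi=I$.

We assume $\Pi(iy)/y\to0$ for $y\to\infty$. This is automatic for finitely many levels and $C_a\propto i\sqrt{W-W_a}$, because $\|(C^{-1}-K)^{-1}\|\le\max_a|C_a|^2/{\rm Im}\,C_a$. The Herglotz representation then gives

$$\Lambda(W)\equiv{\rm Re}\,\Pi'(W)=\frac1\pi\,{\rm P}\!\!\int_{-\infty}^{\infty}dE\,\frac{I(E)-I(W)}{(E-W)^2}. \tag{11}$$

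Here $I(E)$ is summed over all channels open at $E$, and stable states enter as delta functions.

### 2.4 Bound on the invariant mass spectra

Let $x_a=\sqrt{I_a}$, and define

$$v^2=\sum_a(x_a')^2,\qquad \zeta^2=\sum_a|\mu_a|^2I_a. \tag{12}$$

At a zero of $I_a$, the right derivative is used. For $C_a\propto i\sqrt{W-W_a}$, the weight is $|\mu_a|=1/[4(W-W_a)]$. The quantities $v$, $\zeta$, $I$ and $\Lambda$ involve only the spectra and the loop functions.

Let $\Theta$ be the diagonal matrix of the phases of $F_a$, using the phase of $F_a'$ where $F_a=0$. Then $\Theta^\dagger\dot F=x'+iu$ with a real vector $u$, which contains the unmeasured phase derivatives. Write $\Theta^\dagger S\mu F=z_R+iz_I$ with real $z_R$ and $z_I$. By unitarity, $\|z_R\|=\zeta\cos\chi$ and $\|z_I\|=\zeta\sin\chi$ for some $\chi\in[0,\pi/2]$.

The real part of Eq. (10) is $\|\psi\|^2=\Lambda+2x\cdot u$. Together with Eq. (8) and $\|Y\psi\|^2\le\tau\|\psi\|^2$, it gives

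$$\|x'-z_R\|^2+\|u-z_I\|^2\le\tau(\Lambda+2x\cdot u).$$

Completing the square in $u$ leads to

$$\|x'-z_R\|^2+\|u-z_I-\tau x\|^2\le\tau(\Lambda+2x\cdot z_I)+\tau^2I. \tag{13}$$

We drop the second term on the left and use $\|x'-z_R\|\ge|v-\zeta\cos\chi|$ and $x\cdot z_I\le\zeta\sqrt I\sin\chi$. This proves the main result.

*For every amplitude of the form (1) and (3), there is an angle $\chi\in[0,\pi/2]$ such that*

$$\boxed{\;(v-\zeta\cos\chi)^2\le\tau\big(\Lambda+2\zeta\sqrt I\sin\chi\big)+\tau^2I.\;} \tag{14}$$

A slightly weaker form contains no angle. With $L=\Lambda+2\zeta\sqrt I$ and $(a)_+=\max(a,0)$,

$$(v-\zeta)_+^2\le\tau L+\tau^2I. \tag{15}$$

Rescattering among the open channels thus accounts for a slope of at most $\zeta$. If $v>\zeta$, an inner component is required, with

$$\pi w\ \ge\ \tau\ \ge\ \frac{2(v-\zeta)^2}{L+\sqrt{L^2+4I(v-\zeta)^2}}. \tag{16}$$

Equations (15) and (16) remain true if $v$ is replaced by the slope $|x_1'|$ of a single channel, and $\zeta$, $I$ and $\Lambda$ by upper limits.

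As a check, take a Breit-Wigner shape with constant $\rho$, that is, $I=1/d$ with $d=(W-M)^2+b^2$. Then $\zeta=0$, $\tau=b/d$ and $\Lambda=[(W-M)^2-b^2]/(bd^2)$. Both sides of Eq. (14) equal $(W-M)^2/d^3$.

### 2.5 Optimality

Fix $W$, the loop functions, and $\tau>0$. Let $x$, $x'$, $\Lambda$ and $\chi$ be any values satisfying Eq. (14). We construct an amplitude of the form (1) and (3) with these values. Closed channels are taken to be decoupled. Set

$$F=x,\qquad z_R=\zeta\cos\chi\,\frac{x'}{v},\qquad z_I=\zeta\sin\chi\,\frac{x}{\sqrt I},\qquad u=z_I+\tau x,$$

where a ratio $0/0$ stands for any real unit vector.

First, we need a symmetric unitary $S$ that maps $a=\mu x$ to $z=z_R+iz_I$. The two vectors have the same norm. Choose a phase $\eta$ such that $b=\eta\bar z$ has a real product $a^\dagger b$. Then $a+b$ and $i(a-b)$ are orthogonal. Let $U$ be a unitary matrix whose columns include the nonzero ones among them, normalized. The antilinear map $q\mapsto UU^T\bar q$ leaves both vectors fixed, so it sends $a$ to $b$. Therefore $S=\eta\,\overline{UU^T}$ sends $a$ to $z$.

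This $S$ fixes $t$ through Eq. (2), and $K=t(1+Ct)^{-1}$ is real and symmetric. Next we choose

$$K'=\tau(1-KC)\rho^{-1}(1-KC)^\dagger=\tau\big[(1-KR)\rho^{-1}(1-RK)+K\rho K\big],$$

where $R={\rm Re}\,C$. This matrix is real and positive, so it equals $\gamma^T\gamma$ for $n$ levels with real couplings. The constant $K^0$ is adjusted to give the value $K$. Equation (5) now gives $YY^\dagger=\tau\mathbb 1$.

Finally, put $y=x'+iu-z$. We choose the $\beta_r$ so that $\psi=Y^\dagger y/\tau$, and $P^0$ so that $F=x$. Equation (8) gives $\dot F=x'+iu$, so the slopes are reproduced. By Eq. (14),

$$\|\psi\|^2=\frac{(v-\zeta\cos\chi)^2}{\tau}+\tau I\le\Lambda+2x\cdot u.$$

Any deficit is supplied by one more level with $g_{ra}=0$. Equation (10) then reproduces $\Lambda$.

If $1+Ct$ is singular, we replace $S$ by $e^{i\epsilon}S$. The determinant is a polynomial in $e^{i\epsilon}$ with the nonzero constant term $\det(-\bar C/2i\rho)$, so it does not vanish for small $\epsilon\neq0$. In this case the given values are reached as a limit.

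Hence Eq. (14) cannot be improved without information beyond $I_a$, $x_a'$ and $\Lambda$ at the energy considered.

### 2.6 Finite energy intervals

For binned data, Eq. (15) can be averaged over a window $|W-W_c|<\Delta$ that contains no threshold. Let $s=(W-W_c)/\Delta$ and $\omega=\sqrt{1-s^2}$. The finite part of $\int_{-1}^1\omega\,ds/(s-s_0)^2$ is $-\pi$ for $|s_0|<1$ and $\pi(|s_0|/\sqrt{s_0^2-1}-1)$ outside. Therefore

$$D\equiv\int\omega\Lambda\,dW=\int_{|s|>1}\Big(\frac{|s|}{\sqrt{s^2-1}}-1\Big)I\,ds-\int_{|s|<1}I\,ds.$$

Both weights integrate to 2, so $D$ is twice the difference between a sideband average and the window average.

One has $L+\tau I\ge0$ at every point. For $\tau>0$ this follows from Eq. (15). For $\tau=0$, Eq. (8) gives $u=z_I$, and hence $L\ge\|\psi\|^2$. The Cauchy-Schwarz inequality then yields

$$\Big[\int\omega\,(v-\zeta)_+\,dW\Big]^2\le\pi Z\Big[D+2\int\omega\,\zeta\sqrt I\,dW+\pi ZI_{\max}\Big]. \tag{17}$$

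Here $I_{\max}$ is the maximum of $I$ in the window, and $Z=\pi^{-1}\int\omega\tau\,dW$ is a lower limit on the weight $\int w\,dW$ of inner states there.

For contact interactions among open channels, Eq. (8) has an elementary finite form. With constant $K$ and $P$ and with $C=ik$, Eq. (1) at two energies $W$ and $W_0$ gives $f_0=f+it_0(k_0-k)f$. Equivalently,

$$F_0=cF+S_0\,mF,\qquad m_a=\frac{k_{0a}-k_a}{2\sqrt{k_ak_{0a}}},\qquad c_a=\sqrt{1+m_a^2}.$$

Since $S_0$ is unitary,

$$\big[c_1x_1(W)-x_1(W_0)\big]^2\le\sum_am_a^2I_a(W). \tag{18}$$

## 3 Results and discussions

Channels 1 and 2 are now $D_s^+D_s^-$ and $J/\psi\phi$, with thresholds at 3936.7 and 4116.4 MeV. We use $\mathcal B(B^+\to D_s^+D_s^-K^+)=1.15\times10^{-4}$, which has an uncertainty of about 35% [18], and $\mathcal B(B^+\to J/\psi\phi K^+)=(5.0\pm0.4)\times10^{-5}$ [19]. No fit is performed. The numbers below are hand evaluations from published central values, with integrals estimated to about 10%.

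### 3.1 $D_s^+D_s^-$ invariant mass spectrum and $X(3960)$

Two line shapes are considered. Shape A is the curve of the LHCb $K$-matrix fit. We read Eqs. (4)–(6) and Table S3 of Ref. [1] in GeV units with $\hat\rho_a=2k_a/W$, which gives

$$\mathcal M=\frac{(1-8i\hat\rho_2)\mathcal P_1+(0.15-13.72i)\hat\rho_1}{(1-i\hat\rho_1\mathcal K_{11})(1-8i\hat\rho_2)+0.01\hat\rho_1\hat\rho_2}, \tag{19}$$

$$\mathcal P_1=\frac{1.35}{3.957^2-W^2}-1.2+2.5i,\qquad \mathcal K_{11}=\frac{1.35^2}{3.957^2-W^2}+0.8.$$

The matrices in Ref. [1] are ordered differently from Eq. (1), so we use only $|\mathcal M|^2$, as a parametrization of the spectrum. With $\int pk_1|\mathcal M|^2dW\simeq2.0$ GeV$^3$ and the fit fraction of 94.7%,

$$I_1^{A}\simeq4.9\times10^{-8}\,(k_1/{\rm GeV})\,|\mathcal M|^2\ {\rm MeV}^{-1}.$$

This curve falls from $2.0\times10^{-7}$ MeV$^{-1}$ at the $J/\psi\phi$ threshold to $1.5\times10^{-10}$ MeV$^{-1}$ at $W_0\simeq4146$ MeV.

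Shape B is an idealization of the baseline fit. A Breit-Wigner term with the reported mass $M$, width $\Gamma$ and yield $\mathcal B_X=0.167\times1.15\times10^{-4}$ interferes with a constant, chosen to give a zero at the same $W_0$. Then

$$I_1^{B}=\frac{\mathcal B_X\Gamma}{2\pi}\,\frac{(W-W_0)^2}{d(W_0)\,d(W)},\qquad d(W)=(W-M)^2+\frac{\Gamma^2}{4}. \tag{20}$$

We first consider the $X(3960)$. For a single open channel with $\tau=0$, Eq. (15) states that $I_1/k_1$ cannot rise and $k_1I_1$ cannot fall. For shape A at 3957, 3975, 4000 and 4050 MeV, the values of $k_1I_1$ are in the ratio $1:1.10:1.03:0.92$. The enhancement thus falls at about the fastest rate that a contact interaction allows. This is compatible with the molecular picture of Refs. [2,3,5].

### 3.2 Discussion about the $D_s\bar D_s$–$J/\psi\phi$ coupled-channel effect

Suppose that the dip comes from contact interactions in these two channels. Equation (18) then gives a lower limit on the $J/\psi\phi$ spectrum for all couplings and production vertices, including direct $J/\psi\phi$ production. The limits are listed in Table 1.

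**Table 1.** The $D_s^+D_s^-$ spectra and the lower limits on the $J/\psi\phi$ spectrum, in $10^{-8}$ MeV$^{-1}$. Relativistic momenta are used.

| $W$ (MeV) | 4130 | 4160 | 4180 | 4200 | 4250 | 4300 |
|---|---|---|---|---|---|---|
| $m_2^2$ | 0.039 | 0.0096 | 0.038 | 0.071 | 0.155 | 0.234 |
| $I_1^A$ | 1.6 | 0.47 | 1.8 | 3.4 | 6.9 | 9.9 |
| limit on $I_2$, shape A | 34 | 34 | 40 | 41 | 41 | 39 |
| $I_1^B$ | 3.6 | 1.7 | 5.5 | 8.2 | 11.6 | 13.0 |
| limit on $I_2$, shape B | 93 | 175 | 145 | 116 | 75 | 55 |

The measured $J/\psi\phi$ spectrum, summed over all partial waves and averaged over its range of 669 MeV, is only 7.5 in these units. Integrating the limits with the factor $p/p_0$ gives

$$\mathcal B(B^+\to J/\psi\phi K^+;\ W<4.3\ {\rm GeV})\gtrsim\begin{cases}6\times10^{-5}&\text{for shape A},\\ 1.8\times10^{-4}&\text{for shape B}.\end{cases} \tag{21}$$

One partial wave, in about a quarter of the mass range, would have to exceed the whole measured branching fraction. Hence neither shape can be produced by a two-channel contact interaction.

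The position of the zero matters little. For shape B, the limit at $W_0$ stays between $1.3\times10^{-6}$ and $1.9\times10^{-6}$ MeV$^{-1}$ when $W_0$ is moved from 4140 to 4160 MeV.

Further open channels enter with small weights. At 4140 MeV, the slopes $|x_1'|$ of shapes A and B are $6.7\times10^{-6}$ and $1.2\times10^{-5}$ MeV$^{-3/2}$. For $\tau=0$, the condition $v\le\zeta$ becomes

$$I_{J/\psi\phi}+0.037I_{D^*\bar D^*}+0.014I_{\eta_c\eta'}+0.008I_{J/\psi\omega}+0.003I_{D\bar D}+\dots\gtrsim\begin{cases}4\times10^{-7}\ {\rm MeV}^{-1}&\text{(A)},\\1.3\times10^{-6}\ {\rm MeV}^{-1}&\text{(B)}.\end{cases} \tag{22}$$

The $D^*\bar D^*$ channel could make up the deficit only with a $0^{++}$ yield of about $10^{-5}$ MeV$^{-1}$ or more. We do not exclude this possibility. It can be tested by a partial-wave analysis of $B\to D^*\bar D^*K$.

### 3.3 Discussion about the inner component of $X_0(4140)$

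We now allow arbitrary bare states, closed channels and finite-range forces, keep two open channels, and apply Eq. (16) at 4140 MeV, where $|\mu_2|=0.0106$ MeV$^{-1}$.

Shapes A and B, continued smoothly beyond the kinematic limit, contribute $4.0\times10^{-9}$ and $4.9\times10^{-9}$ MeV$^{-2}$ to $\Lambda$. We take $I_2\propto\sqrt{W-W_2}$, which contributes nothing to Eq. (11) above threshold. To allow for unobserved strength, we raise $\Lambda$ to $5\times10^{-9}$ and $6\times10^{-9}$ MeV$^{-2}$. This assumed allowance corresponds to an extra branching fraction of $1.3\times10^{-4}$ located 200 MeV away.

Two values of $I_2$ are used. The smaller one follows from the nonresonant $0^+$ fit fraction of 28% found by LHCb [20], distributed according to phase space. The larger one is the average over all partial waves quoted above.

**Table 2.** Lower limits on the dwell time $2\tau$ at 4140 MeV.

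| $I_2$ (MeV$^{-1}$) | Shape A | Shape B |
|---|---|---|
| $1.0\times10^{-8}$ | 2.4 fm/$c$ | 7.3 fm/$c$ |
| $7.5\times10^{-8}$ | 0.9 fm/$c$ | 3.9 fm/$c$ |

For comparison, the tail of an elementary $X(3960)$ with the LHCb Flatté parameters gives 0.7 fm/$c$. Free flight of the $D_s$ pair through a region of radius 0.5 fm takes about 1.6 fm/$c$. A resonance of width 67 MeV gives 12 fm/$c$ at its peak.

Shape B therefore requires a sizable part of the dwell time of a resonance, whatever the coupling to $J/\psi\phi$. For shape A, the bound exceeds the free-flight time only with the smaller yield. The inequality does not say whether the inner component is a quark state or a closed channel such as $D_s^*\bar D_s^*$.

These numbers refer to central curves from about 360 events, and the parameters in Eq. (19) have large errors. A shallower dip, or one located at the threshold itself, can satisfy Eq. (15) with a small $\tau$. In particular, we do not claim to exclude the fit of Ref. [6]. A confidence level would require applying Eq. (17) or (18) to the data in both channels.

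## 4 Summary

The line shapes of coupled S-wave channels have been studied for an arbitrary causal kernel and complex production vertices. Their slopes, yields and dispersion integral obey Eq. (14), which gives a lower bound on the dwell time and on the spectral density of inner states. An explicit construction shows that the inequality is optimal.

For $B^+\to D_s^+D_s^-K^+$, the fall of the $X(3960)$ enhancement is close to the limit allowed for a contact interaction. The dip near 4140 MeV, in both line shapes built from the LHCb fits, is too steep for a $D_s\bar D_s$–$J/\psi\phi$ contact interaction of any strength, because the required $J/\psi\phi$ yield is not observed. If the steepness is confirmed, the dip needs either an inner component, bounded in Table 2, or a very large scalar yield in another open channel. The measurements that would decide are the slope of $\sqrt{I_1}$ between about 4125 and 4175 MeV and the $0^{++}$ yields of $J/\psi\phi$ and $D^*\bar D^*$ in the same interval.
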